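\documentclass[journal,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Correcting One Substring Edit with\\ Redundancy $\log n+O(k\log q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-substring edit replaces at most $k$ consecutive symbols of a $q$-ary string with at most $k$ symbols. Correcting one such edit requires at least $\log n+k\log q-\log(2k)$ bits of redundancy, and the best known codes use $\log n+(8+o(1))\log\log n$ bits for fixed $q$ and $k$. We construct codes with redundancy $\log n+O(k\log q)$ for all $n$, $k$, and $q$, where the implied constant is absolute. Encoding and decoding take time polynomial in $n$ and $q^k$. For fixed $q$ and $k$, this determines the optimal redundancy up to an additive constant.
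\end{abstract}

\section{Introduction}\label{sec:intro}

Errors in DNA storage, and differences between versions of a file, often occur in clusters~\cite{tang}. A single cluster of insertions, deletions, and substitutions is modeled by a \emph{$k$-substring edit}, which turns a string $\bA\bu\bB$ into $\bA\bv\bB$ with $|\bu|,|\bv|\le k$. This paper concerns the least redundancy of a $q$-ary code of length $n$ that corrects one such edit.

For fixed $q$ and $k$, the lower bound is $\log n-O(1)$. Tang et al.~\cite{tang} gave binary codes with about $2\log n$ redundant bits, and Li, Tang, Lou, Gabrys, and Farnoud~\cite{li} reduced this to $\log n+O_k(\log\log n)$. Ye and Ge~\cite{yege} recently obtained $\log n+8\log\log n+8\log\log\log n+O_{q,k}(1)$ over every fixed alphabet. They also reached $\log n+O_{q,k}(1)$ under the restriction $|\bu|\ne|\bv|$.

We remove the $\log\log n$ term without restricting the edit, and we allow $k$ and $q$ to grow with $n$. Theorem~\ref{thm:main} states that, for all $q\ge2$ and $1\le k\le n$, the optimal redundancy lies between
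\[
\log n+k\log q-\log(2k)\qquad\text{and}\qquad\log n+O(k\log q).
\]
For example, $k=2$ gives codes with redundancy $\log n+O(\log q)$ that correct one insertion, deletion, substitution, or adjacent transposition. The constants in our bounds are absolute but very large, and the optimal coefficient of $k\log q$ remains open.

Section~\ref{sec:prelim} fixes notation, outlines the method, and discusses earlier work. Section~\ref{sec:code} contains the construction and its analysis.

\section{Notation, Overview, and Related Work}\label{sec:prelim}

\subsection{Basic Definitions and Notations}
Strings are over $\Sigma=\{0,\dots,q-1\}$ and logarithms are in base $2$. The redundancy of $\mathcal C\subseteq\Sigma^n$ is $\log(q^n/|\mathcal C|)$. We write $\bx\to\by$ if $\by$ arises from $\bx$ by a $k$-substring edit, allowing $\by=\bx$. This relation is symmetric, and it is preserved when a common first or last symbol is removed from both strings. We write $\val(\bx)$ for the integer with base-$q$ digits $\bx$, and $[P]$ for the indicator of a statement $P$. An edit with $|\bu|=|\bv|$ and $\bu\neq\bv$ changes $\val(\bx)$ by $q^iD$ with $0<|D|<q^k$. It therefore changes $\val(\bx)\bmod(q^k+1)$.

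Let $C_0$ be a sufficiently large even absolute constant, and put
\[
a=k+1,\qquad C=3aC_0q^k,\qquad K=aC=q^{O(k)},\qquad R_j=K^{100^j}\quad(j\ge0).
\]
Apart from the final estimate $K=q^{O(k)}$ and its consequences, the constants hidden in $O(\cdot)$ do not depend on $C_0$. Since $R_j\ge C_0$, they can be absorbed into any fixed positive power of $R_j$, and we do so freely. We set $T_0=0$, $K_0=K$, $c_0=W_0=1$, and for $j\ge1$,
\begin{gather*}
T_j=R_j^4,\qquad K_j=R_j^2,\qquad c_j=R_{j-1}^3,\qquad W_j=2^{\sqrt{R_j}},\\
S_j=R_{j+1}^6,\qquad m_j=2^{R_{j-1}},\qquad \eps_j=R_{j-1}^{-50}.
\end{gather*}
The number of \emph{levels} is the least $r\ge0$ with $T_{r+1}\ge K^7\log(2n)$. If $r\ge1$, then $\log(2n)>R_r^3$.

\subsection{Overview of the Techniques}
As in~\cite{li}, we cut a string into blocks at the occurrences of a pattern and locate the edit with a sketch of Varshamov--Tenengolts (VT) type. Blocks may have length of order $\log n$. A hash that can repair the longest block costs order $\log\log n$ bits, although most blocks are short. We make the cost depend on the blocks that the edit actually touches. This takes two ideas.

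The first is to give large blocks more room. When an edit is moved across a block, the sketch changes by an amount that we call the \emph{slope} of the block. We build a sketch whose slopes have constant sign, and in which an edit at a block of size above $T_j$ sees slope at least $W_j/2$ across comparable blocks. Such an edit can be located without the low-order digits of the sketch. Large blocks are exponentially rare, so the sketch still needs only $K^{O(1)}n$ values.

The second is to reuse those low-order digits. The decoder must learn the level $j$ of the edit and the labels of the affected blocks, and even naming $j$ separately would cost an unbounded number of bits. We therefore take each digit from a slightly different version of the sketch. For an edit among small blocks, the versions have almost the same slopes, and their digits together locate the edit with only a constant total loss. For an edit at a large block, one version hardly changes at all. Its digit is then free to carry a message, which describes the edit more precisely and identifies a free digit at the next level.

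\subsection{Related Works}
Applying a VT sketch to a derived sequence goes back to Levenshtein's code for a burst of at most two deletions~\cite{lev}. Pattern-based versions were used for longer bursts~\cite{lenz}, for localized deletions~\cite{bitar}, and for one deletion or one adjacent transposition~\cite{ggrw}. Each of these three constructions has a redundancy term that grows with $\log\log n$ or faster. Redundancy $\log n+O(1)$ is known when both $|\bu|$ and $|\bv|$ are prescribed~\cite{sun}, and when $|\bu|\ne|\bv|$~\cite{yege}. For $t\ge2$ substring edits, En Gad~\cite{engad} obtained the leading term $(2t-1)\log n$ by a different method.

Our partition is that of~\cite{li}, as is the idea of combining the length of a block, a checksum, and a count of runs of ones into one integer. Slopes proportional to block length are used in~\cite{yege}. The block colors below are an instance of syndrome compression~\cite{sgb}. We also use perfect hash families~\cite{fk}, enumerative coding~\cite{cover}, and a theorem on free groups~\cite{stebe}.

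\section{Optimal Codes Correcting One Substring Edit}\label{sec:code}

The construction has five components: $a$) a description of the effect of an edit on blocks; $b$) a large set of typical strings; $c$) hashes that reveal the labels of the affected blocks; $d$) a sketch with monotone slopes; and $e$) versions of this sketch that ignore a given edit. We present them in order and then assemble the code.

\subsection{Components of the Code Construction}

\paragraph{Blocks and events}
Let $\bp=0^a1^a$. Its occurrences cannot overlap. The \emph{blocks} of $\bx$ are obtained by cutting $\bp\bx$ just before every occurrence of $\bp$, so each block begins with $\bp$. The \emph{position} of a block is the number of symbols of $\bp\bx$ before it. Let $n_{1^a}(b)$ count the occurrences of $1^a$ in $b$. The \emph{size} of a block $b$ is
\[
z(b)=C|b|+\varphi(b),\qquad
\varphi(b)=1+3\,(n_{1^a}(b)\bmod a)+3a\,(\val(b)\bmod(q^k+1)).
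\]
Since $0<\varphi(b)<C/3$, the size determines the length, and $2K<z(b)\le2C|b|$. For tuples of blocks $X,Y$ and a function $f$ on blocks, write $\Delta f=\sum_{b\in X}f(b)-\sum_{b\in Y}f(b)$.

\begin{lemma}\label{lem:event}
If $\bx\to\by$ and $\bx\ne\by$, the block sequences of $\bx$ and $\by$ have the form $(U,X,U')$ and $(U,Y,U')$, where the concatenations of $X$ and $Y$ differ by a $k$-substring edit and the \emph{event} $(X,Y)$ is one of the following.
\begin{enumerate}
\item A \emph{change}: $X$ and $Y$ are single blocks.
\item A \emph{split}: one of $X,Y$ is a single block and the other has two or three blocks, called \emph{pieces}. A middle piece has size less than $3K$.
\item A \emph{shift}: $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$, with $0<|z(X_t)-z(Y_t)|<3K$ for $t=1,2$.
\end{enumerate}
In all cases, $\delta:=\Delta z$ satisfies $0<|\delta|<K$.
\end{lemma}
\begin{proof}
Write $\bp\bx=\bA\bu\bB$ and $\bp\by=\bA\bv\bB$, where $\bA$ begins with $\bp$. An occurrence of $\bp$ that is contained in neither $\bA$ nor $\bB$ is of one of three kinds, according to the location of its central factor $01$.
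\begin{itemize}
\item[(L)] The factor lies in $\bA$. Then $\bA$ ends with $0^a1^i$, where $1\le i<a$.
\item[(R)] The factor lies in $\bB$. Then $\bB$ begins with $0^{i'}1^a$, where $1\le i'<a$.
\item[(M)] Neither holds. As $a>k$, the string $\bA$ ends with $0$, the string $\bB$ begins with $1$, and the edited part has the form $0^*1^*$.
\end{itemize}
Each string has at most one occurrence of each kind. Kind M in either string excludes L and R in both.

Call a cut \emph{left-common} if it comes from an occurrence in $\bA$, from kind L present in both strings, or from kind M present in both strings when $\bu,\bv$ have equally many zeros. Define \emph{right-common} cuts in the same way using $\bB$, R, and ones, and count the end of the string as right-common. The strings agree before a left-common cut and after a right-common cut. Let $X,Y$ be the blocks between the last left-common cut and the first right-common cut.

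If at most one of $X,Y$ contains a further cut, the event is a change or a split. A middle piece runs from an L cut to an R cut, so its length is at most $i+k+i'<3a$ and its size is less than $3K$.

Otherwise each contains exactly one further cut, and there are two possibilities. If both cuts are of kind M, then $\bu=0^e1^f$ and $\bv=0^{e'}1^{f'}$ with $e\ne e'$ and $f\ne f'$. The lengths of corresponding blocks differ by $|e-e'|$ and $|f-f'|$, and $\Delta n_{1^a}=f-f'$. If not, then by symmetry $X$ has kind L and $Y$ has kind R. The lengths of corresponding blocks differ by $i+|\bv|+i'$ and $i+|\bu|+i'$. The run of ones through the last symbol of $\bA$ has length between $a$ and $a-1+k$ in $\bp\bx$, and less than $a$ in $\bp\by$. All other runs of ones that meet $\bu$ or $\bv$ are shorter than $a$. In both possibilities the event is a shift and $0<|\Delta n_{1^a}|<a$.

Finally, $\delta=C(|\bu|-|\bv|)+\Delta\varphi$ with $|\Delta\varphi|<C$. Thus $|\delta|<K$, and $\delta\ne0$ if $|\bu|\ne|\bv|$. Let $|\bu|=|\bv|$. A change alters the checksum, so $\delta\neq0$. A split has $\delta\not\equiv0\pmod3$. A shift has $\delta\equiv3\Delta n_{1^a}\not\equiv0\pmod{3a}$.
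\end{proof}

The next lemma shows that an event remains visible when small blocks are ignored.

\begin{lemma}\label{lem:visible}
Let $10K\le t\le t'$, and let an event contain a block of size above $3t'$. Suppose that $X$ and $Y$ have equally many blocks of size above $t$, and equally many of size above $t'$. Then $0<|\Delta(z\cdot[z>t'])|<3t$.
\end{lemma}
\begin{proof}
For a change, the difference is $\delta$. For a split, the single block has size above $t'$, so exactly one piece has size above $t$, and its size is above $t'$. The absolute difference then lies between $2K-K$ and $2t+K$. For a shift, both blocks of one corresponding pair have size above $t'$, so both or neither of the other pair do. The difference is $\delta$ or the size difference within the first pair.
\end{proof}

To recover the contents of blocks, we color them. Say that a string $b'$ of length $|b|$ is \emph{near} $b$ if all but at most $8k$ of its symbols are covered by at most three copies of substrings of $b$. At most $(|b|+1)^9q^{8k}$ strings are near $b$. Let $\pi$ be the least prime that divides none of the numbers $\val(b)-\val(b')$ with $b'\ne b$ near $b$. Counting their prime factors gives $\pi\le(|b|q^k)^{O(1)}$. The \emph{color} of $b$ is $\chi(b)=(\pi,\val(b)\bmod\pi)$.

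\begin{lemma}\label{lem:color}
Let $(X,Y)$ and $(X',Y)$ be events such that $X$ and $X'$ have the same sequence of sizes and colors. Then $X=X'$.
\end{lemma}
\begin{proof}
The concatenation of $X'$ arises from that of $X$ by two edits. It therefore consists of at most $2k$ new symbols and at most three old substrings, each displaced by at most $2k$. Corresponding blocks $X_t,X'_t$ occupy the same interval, so $X'_t$ is near $X_t$. Equal colors now force $X'_t=X_t$.
\end{proof}

\paragraph{Typical strings}
A block is \emph{$j$-long} if its length is at least $R_j/K$. This includes every block of size at least $R_j$. A string $\bx\in\Sigma^n$ is \emph{typical} if:
\begin{enumerate}
\item[(T1)] every block has length at most $K^5\log(2n)$;
\item[(T2)] for $1\le j\le r$, no $j$-long block has position within $k$ of a multiple of $n/S_j$;
\item[(T3)] $\sum_{j=1}^rW_j^2\sum_{b\ j\text{-long}}|b|\le n$.
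\end{enumerate}

\begin{lemma}\label{lem:typical}
At least half of the strings in $\Sigma^n$ are typical.
\end{lemma}
\begin{proof}
Choose $\bx$ uniformly. A block of length at least $t$ at a given position contains $\lfloor t/2a\rfloor-1$ prescribed disjoint windows of $\bx$ of length $2a$, none equal to $\bp$. This has probability at most $2e^{-t/K^4}$, because $2aq^{2a}\le K^4$. A union bound shows that (T1) fails with probability at most $1/10$. Since $R_j/K^5\ge R_j^{0.95}$, (T2) fails with probability $\sum_jO(kS_j)\exp(-R_j^{0.95})\le1/10$. The sum in (T3) has expectation at most
\[
(n+1)\sum_{j\ge1}4^{\sqrt{R_j}}\sum_{t\ge R_j/K}2te^{-t/K^4}\le n/10 .
\]
Markov's inequality completes the proof.
\end{proof}

If $\bx$ is typical, then by (T1) each side of an event has total size at most $K^7\log(2n)\le T_{r+1}$.

\paragraph{Reading the labels of an event}
A block is \emph{$j$-heavy} if its size exceeds $T_j$, and \emph{$j$-light} otherwise. Every block is $0$-heavy. For $0\le j\le r$, the \emph{$j$-label} of a $j$-heavy block is
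\[
(z,\chi)\ \text{ if } z\le3T_{j+1},\qquad(\infty,\ z\bmod4T_{j+1})\ \text{ otherwise}.
\]
For $j\ge1$, the label also includes the \emph{segment} $\lfloor S_j\cdot\text{position}/n\rfloor$. There are $R_j^{O(1)}$ possible $j$-labels. If $\bx$ is typical, (T2) ensures that every $j$-heavy block outside the event has the same $j$-label in $\bx$ and $\by$.

We need to read the labels of an event, in order, before knowing where it occurred. We use the fact that free groups are conjugacy separable~\cite{stebe}: two elements that are not conjugate have non-conjugate images in some finite quotient. Recall also that cyclically reduced words are conjugate exactly when they are rotations of one another.

\begin{lemma}\label{lem:group}
For every alphabet $\mathcal A$ with at least two letters, there is a homomorphism from the free group on $\mathcal A$ to a group of order $|\mathcal A|^{O(1)}$ under which non-conjugate words of length at most four have non-conjugate images.
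\end{lemma}
\begin{proof}
Conjugacy separability gives one fixed finite group $G$ with this property for eight letters. A random map $\mathcal A\to\{1,\dots,8\}$ is injective on a given set of at most eight letters with probability at least $8!/8^8$. Hence there are $O(\log|\mathcal A|)$ maps such that every such set is mapped injectively by one of them. An injective renaming preserves non-conjugacy. Take the product of the resulting homomorphisms to $G$.
\end{proof}

Apply the lemma to the $j$-labels, and let $\rho_j(\bx)$ be the image of the word formed by the labels of the $j$-heavy blocks of $\bx$. Then $\rho_0$ takes $K^{O(1)}$ values. For $j\ge1$, we identify the values of $\rho_j$ with integers in $[0,\sqrt{m_j}/2)$ when doing arithmetic.

\begin{definition}
A split is \emph{$j$-deep} if two of its pieces have size above $3T_{j+1}$. Events $(X,Y)$ and $(X',Y')$ \emph{agree at level $j$} if:
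\begin{enumerate}
\item $X,X'$ have equally many blocks, so do $Y,Y'$, and $\delta=\delta'$;
\item corresponding blocks have the same size and color, or both have size above $3T_{j+1}$;
\item unless both events are $j$-deep, corresponding $j$-heavy blocks have the same $j$-label.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:labels}
Let $\bx,\bx'$ be typical, with $\bx\to\by$, $\bx'\to\by$, and $\rho_0(\bx)=\rho_0(\bx')$. Then either $\bx=\bx'=\by$, or both differ from $\by$ and their events agree at level $0$. Moreover, let $1\le j\le r$. If the events agree at level $j-1$, contain a block of size above $3T_j$, and $\rho_j(\bx)=\rho_j(\bx')$, then they agree at level $j$.
\end{lemma}
\begin{proof}
Let $\xi,\eta$ be the words of $j$-labels of the $j$-heavy blocks of $X,Y$, and let $w=\xi\eta^{-1}$. Define $w'$ likewise. If $\bx=\by$ or $\bx'=\by$, the corresponding word is empty. The element $\rho_j(\bx)\rho_j(\by)^{-1}$ is conjugate to the image of $w$. By Lemma~\ref{lem:group}, $w$ and $w'$ are conjugate.

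For $j=0$, the exponent sums of the individual letters determine $\delta\bmod4T_1$, and hence $\delta$. As events have $\delta\neq0$, we conclude that $\bx=\by$ if and only if $\bx'=\by$, and otherwise $\delta=\delta'$. From now on both events exist.

Both $\xi$ and $\eta$ are nonempty. For $j\ge1$, this follows from Lemma~\ref{lem:event} and the presence of a block of size above $3T_j$. We claim that $w$ is cyclically reduced unless the event is $j$-deep. That is, $\xi$ and $\eta$ have different first letters and different last letters.
\begin{itemize}
\item In a change, the two sizes differ by a nonzero amount less than $K$, so the labels differ.
\item In a split, the single block is strictly larger than each piece. If it shares a label with a piece, both sizes exceed $3T_{j+1}$ and differ by at least $4T_{j+1}$. Then another piece has size above $3T_{j+1}$.
\item In a shift, corresponding heavy blocks have different labels, as for a change. If only one block of a pair is heavy, its size is at most $T_j+3K$. It then shares no label with the other pair, whose sizes exceed $3T_j-3K$.
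\end{itemize}

If $w,w'$ are both cyclically reduced, they are rotations of one another. Each is a nonempty positive word followed by a nonempty negative word, so $w=w'$. For $j\ge1$, the events have their $j$-heavy blocks in corresponding places and identical sizes and colors elsewhere, by agreement at level $j-1$. Thus they agree at level $j$.

Otherwise, one event is a $j$-deep split. The other is a split with the same numbers of blocks: for $j=0$ this follows from the total exponent sum, and for $j\ge1$ from the hypothesis. So $w,w'$ are conjugate words of equal length. Neither is cyclically reduced, and both events are $j$-deep. Only a possible middle piece remains to be compared. For $j=0$ it gives the only letter not marked $\infty$, so the exponent sums determine its label. For $j\ge1$, its size and color agree by hypothesis.
\end{proof}

\paragraph{A sketch with monotone slopes}
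For a block of size $z$, put $\ell_0=z$ and, for $j\ge1$,
\[
\ell_j=\lfloor z/R_j\rfloor+10\,[z>R_j]+[z>R_j^2]\,\bigl(100+1000\,(z\bmod4R_j)\bigr).
\]
For $j\ge0$, let $\beta_j=\ell_j\bmod K_j$ and $\alpha_j=\ell_j-\beta_j$. For $j\ge1$ we have
\begin{equation}\label{eq:ell}
\ell_j=z/R_j+O(R_j),\qquad \ell_j=0\ \text{ if }z<R_j,\qquad \frac{z}{2R_j}\le\ell_j=O(z/R_j)\ \text{ if }z\ge R_j .
\end{equation}
Also, $\alpha_j\ge\ell_j/2$ whenever $\ell_j\ge K_j$. Hence
\begin{equation}\label{eq:alpha}
\alpha_0\ge z/2,\qquad\qquad \alpha_j\ge z/(4R_j)\quad\text{if }z\ge2R_j^3 .
\end{equation}

\begin{lemma}\label{lem:type}
Every event satisfies $|\Delta\ell_j|<K_j$, $|\Delta\beta_j|<3K_j$, and $\Delta\alpha_j\,\Delta\beta_j\le0$. We have $\Delta\beta_j=0$ if and only if $\Delta\ell_j=0$. If the event contains a $j$-heavy block, then $\Delta\beta_j\ne0$.
\end{lemma}
\begin{proof}
The first bound follows from $|\delta|<K$ and \eqref{eq:ell}, and the second is immediate. The sign condition and the equivalence follow because $\Delta\ell_j=\Delta\alpha_j+\Delta\beta_j$ and $K_j$ divides $\Delta\alpha_j$. For $j=0$, the last claim is $\delta\ne0$.

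Let $j\ge1$ and suppose $\Delta\ell_j=0$. Each of $\Delta\lfloor z/R_j\rfloor$, $\Delta[z>R_j]$, and $\Delta[z>R_j^2]$ has absolute value at most $3$. The coefficients $1,10,100,1000$ therefore force all three to vanish, together with $\Delta([z>R_j^2](z\bmod4R_j))$. If there is a $j$-heavy block, this contradicts Lemma~\ref{lem:visible} with $t=R_j$ and $t'=R_j^2$.
\end{proof}

Associate with each block the vector $v(b)=(\ell_i(b),\beta_i(b))_{0\le i\le r}$. We use $\ell_i,\beta_i$ also for the coordinates of arbitrary vectors. For $1\le j\le r+1$, define a bilinear form and a sketch of a sequence of vectors by
\[
\langle v,v'\rangle_j=\sum_{0\le i\le h<j}W_ic_h\,\ell_i(v)\beta_h(v'),\qquad
\Phi_j(v_1,\dots,v_m)=\sum_{t<t'}\langle v_t,v_{t'}\rangle_j .
\]
Both involve only the coordinates of index less than $j$. For vector sequences $U,X,Y,U'$, write $\Sigma U$ for the sum of $U$ and put $D=\Sigma X-\Sigma Y$. Then
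\begin{equation}\label{eq:replace}
\Phi_j(U,X,U')-\Phi_j(U,Y,U')=\langle\Sigma U,D\rangle_j+\langle D,\Sigma U'\rangle_j+\Phi_j(X)-\Phi_j(Y).
\end{equation}
Suppose that the same replacement of $Y$ by $X$ is made at two different places of one sequence. By \eqref{eq:replace}, the two resulting sketches differ by the sum of $\langle v,D\rangle_j-\langle D,v\rangle_j$ over the vectors $v$ from the first place up to, but excluding, the second. For a fixed event, we accordingly define the \emph{slope}
\[
\sigma_j(v')=\langle v',\Delta v\rangle_j-\langle\Delta v,v'\rangle_j,\qquad \sigma_j(b)=\sigma_j(v(b)).
\]
Let $P_J(b)=\sum_{i\le J}W_i\ell_i(b)$, with $P_{-1}=0$.

\begin{lemma}\label{lem:slope}
Fix an event, and let $J<j$ be the largest index with $\Delta\beta_J\ne0$. For every block $b$,
\[
\frac{c_J}{2}\bigl(P_{J-1}(b)+W_J\alpha_J(b)\bigr)\le\sgn(\Delta\beta_J)\,\sigma_j(b)\le\frac{c_{J+1}}2P_J(b).
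\]
In particular, all slopes $\sigma_j(b)$ have the same sign, and $|\sigma_j(b)|\ge z(b)/4$.
\end{lemma}
\begin{proof}
The index $J$ exists since $\Delta\beta_0\ne0$. By symmetry, assume $\Delta\beta_J>0$. We omit the argument $b$. Lemma~\ref{lem:type} gives $\Delta\ell_i=0$ for $J<i<j$, so $\sigma_j=\sum_{i\le J}W_iQ_i$, where
\[
Q_i=\ell_i\sum_{h=i}^Jc_h\Delta\beta_h-c_i\beta_i\Delta\ell_i-\Gamma_i\Delta\ell_i,\qquad
\Gamma_i=\sum_{i<h<j}c_h\beta_h .
\]
We use the two inequalities
\[
3\sum_{i<h}c_iK_i\le c_h/8\quad(h\ge1),\qquad\qquad K_i\Gamma_i\le\alpha_i/8 .
\]
The first follows from the choice of parameters. For the second, $\Gamma_i=0$ unless $z\ge R_{i+1}$. In that case \eqref{eq:ell} and $\beta_h\le\ell_h$ give $\Gamma_i=O(zR_i^{-97})$, and \eqref{eq:alpha} applies.

For $i<J$, these give $Q_i\ge(\frac78c_J-\frac1{24}c_J-\frac18)\ell_i\ge c_J\ell_i/2$. For $i=J$, using $\Delta\alpha_J\le0$,
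\[
Q_J=c_J(\alpha_J\Delta\beta_J-\beta_J\Delta\alpha_J)-\Gamma_J\Delta\ell_J\ge c_J\alpha_J/2 .
\]
For all $i\le J$, we also have $|Q_i|\le(\frac18c_{J+1}+\frac1{24}c_{J+1}+\frac18)\ell_i\le c_{J+1}\ell_i/2$.
\end{proof}

The weights $P_r$ are small on average. If $\bx$ is typical and $\bx\to\by$, then
\begin{equation}\label{eq:weight}
\sum_{b\text{ block of }\by}P_r(b)\le\sum_{b\text{ block of }\by}\frac{P_r(b)^2}{z(b)}\le K^2n .
\end{equation}
Indeed, $z\le P_r$ and $P_r^2/z\le4z\bigl(1+\sum_{j=1}^rW_j^2[z\ge R_j]\bigr)$. The sizes of the blocks of $\by$ sum to at most $7Kn$. The sum of $z\sum_jW_j^2[z\ge R_j]$ over the blocks shared with $\bx$ is at most $Kn$ by (T3). Over $Y$ it is zero if $r=0$, and otherwise at most $2W_r^2K^7\log(2n)\le n$.

\paragraph{Versions of the sketch that ignore an edit}
Fix $1\le j\le r$, and consider only coordinates of index less than $j$. Let $e$ be the vector with $\ell_0(e)=1$, $\ell_i(e)=1/R_i$ for $i\ge1$, and all $\beta_i(e)=0$. A \emph{rule} $s$ of level $j$ consists of:
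\begin{itemize}
\item a side, left or right;
\item a function $N$ on blocks, either the constant $1$ or one binary digit of $z\bmod4T_j$;
\item a vector $g$ whose two coordinates of index $i$ lie in $\frac1{2R_i}\mathbb Z\cap[-4R_i^2,4R_i^2]$, for each $i<j$.
\end{itemize}
The number of rules of level $j$ is $M_j\le R_{j-1}^7$. A rule replaces each $j$-light block $b$ by $v(b)$. It replaces each $j$-heavy block by the two vectors $(N(b)g,\ z(b)e)$ if its side is left, and by $(z(b)e,\ N(b)g)$ if its side is right. Let $\Phi^s(\bx)$ be $\Phi_j$ of the resulting sequence. For a fixed event, let $\sigma^s(b)$ be $\sigma_j$ of the sum of the vectors that replace $b$.

Every rule nearly preserves the slopes.

\begin{lemma}\label{lem:compare}
For every event, rule $s$ of level $j$, and block $b$,
\[
|\sigma^s(b)-\sigma_j(b)|\le\eps_j|\sigma_j(b)|,\qquad|\sigma_j(b)|\le(1+\eps_j)|\sigma_{j+1}(b)| .
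\]
\end{lemma}
\begin{proof}
Let $J<j$ be as in Lemma~\ref{lem:slope}. That lemma and \eqref{eq:alpha} give
\begin{equation}\label{eq:big}
|\sigma_j(b)|\ge W_Jz(b)/(8R_{j-1})\qquad\text{if }z(b)\ge R_j .
\end{equation}
The first inequality is trivial for $j$-light $b$. For $j$-heavy $b$, all coordinates of $z(b)e+N(b)g-v(b)$ are $O(R_{j-1}^2)$. Only weights $W_i$ with $i\le J$ occur in $\sigma_j$. So the slope of this vector has absolute value $O(j^2c_{j-1}W_JR_{j-1}^4)\le W_JR_{j-1}^5$, and \eqref{eq:big} proves the claim.

For the second inequality, suppose first that $\Delta\beta_j\ne0$. Lemma~\ref{lem:slope} gives
\[
|\sigma_{j+1}(b)|\ge c_jP_{j-1}(b)/2\ge c_{J+1}P_J(b)/2\ge|\sigma_j(b)|.
\]
If $\Delta\beta_j=0$, then $\sigma_{j+1}(b)-\sigma_j(b)=-c_j\beta_j(b)\sum_{i\le J}W_i\Delta\ell_i$. This vanishes for $z(b)<R_j$. Otherwise its absolute value is $O(W_JR_{j-1}^5z(b)/R_j)$, which is at most $\eps_j|\sigma_j(b)|/2$ by \eqref{eq:big}.
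\end{proof}

On the other hand, an event with a large block is almost invisible to some rule. That rule can be chosen from the information available one level below.

\begin{lemma}\label{lem:blind}
Let $1\le j\le r$. Suppose that the events of $\bx\to\by$ and $\bx'\to\by$ agree at level $j-1$ and contain a block of size above $3T_j$. Then there is a rule $s$ of level $j$ such that $\Phi^s(\bx)$ and $\Phi^s(\bx')$ are both within $W_{j-1}T_j^3$ of $\Phi^s(\by)$.
\end{lemma}
\begin{proof}
Here heavy and light mean $j$-heavy and $j$-light. The events have the same $\delta$, the same arrangement of heavy and light blocks, and the same sizes of light blocks. If $X$ and $Y$ have equally many heavy blocks, the events are not $(j-1)$-deep, so the heavy sizes also agree modulo $4T_j$. We choose $s$ from these data alone, so it suffices to treat $\bx$.

Write $\nu=\Delta(N\cdot[z>T_j])$. If the numbers of heavy blocks in $X$ and $Y$ differ, take $N=1$. Otherwise, Lemma~\ref{lem:visible} with $t=t'=T_j$ shows that the sums of their residues modulo $4T_j$ differ, so some binary digit $N$ has $\nu\ne0$. Each side has at most two heavy blocks, so in both cases $\nu\in\{\pm1,\pm2\}$. Take
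\[
g=-\frac1\nu\Bigl(\delta e+\Delta\bigl((v-ze)\cdot[z\le T_j]\bigr)\Bigr).
\]
This vector is admissible by \eqref{eq:ell}. The vector sequences $\tilde X,\tilde Y$ that replace $X,Y$ now have equal sums. By \eqref{eq:replace}, $\Phi^s(\bx)-\Phi^s(\by)=\Phi_j(\tilde X)-\Phi_j(\tilde Y)$. We choose the side in three cases, using $\langle\,\cdot\,,e\rangle_j=0$.

\emph{No block of the event is light.} Then $g$ is a multiple of $e$, and both terms vanish. Take the left side.

\emph{The only light block is a middle piece $b$.} Then $N=1$. Take the left side. The two sequences are $(g,ze)$ and $(g,z_1e,v(b),g,z_2e)$. Equality of their sums shows that all $\beta$-coordinates of $v(b)+g$ vanish. Their sketches are therefore $0$ and $\langle v(b),g\rangle_j$.

\emph{Some other block is light.} By Lemma~\ref{lem:event}, either $X$ and $Y$ both end with a heavy block and all remaining blocks have size at most $2T_j$, or the mirror image holds. The sizes $z,z'$ of these two heavy blocks differ by at most $3T_j$. In the first situation take the left side. The final vectors $ze,z'e$ then contribute nothing. In the mirror situation take the right side. The initial vectors then contribute $\langle(z-z')e,\Sigma\tilde X\rangle_j$ to the difference, since $\Sigma\tilde X=\Sigma\tilde Y$.

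In every case, the difference is a sum of $O(1)$ products of vectors with coordinates $O(T_j)$. Its absolute value is $O(j^2c_{j-1}W_{j-1}T_j^2)\le W_{j-1}T_j^3$.
\end{proof}

\subsection{The Code and Its Redundancy}
Number all rules $s=1,\dots,M$ in order of increasing level. Put $\lambda_1=1$, and for a rule $s$ of level $j$ define
\[
\lambda_{s+1}=(1-5\eps_j)\,m_j\lambda_s,\qquad
h_s(\bx)=\Bigl\lfloor\frac{\Phi^s(\bx)}{\lambda_s}+\sqrt{m_j}\,\rho_j(\bx)\Bigr\rfloor\bmod m_j .
\]
For the highest digit, let $\Phi^{M+1}(\bx)$ be $\Phi_{r+1}$ of the vectors $v(b)$ of the blocks of $\bx$, let $\sigma^{M+1}=\sigma_{r+1}$, and set
\[
h_{M+1}(\bx)=\Bigl\lfloor\frac{\Phi^{M+1}(\bx)}{\lambda_{M+1}}\Bigr\rfloor\bmod\Bigl(\Bigl\lceil\frac{R_1^4n}{\lambda_{M+1}}\Bigr\rceil+1\Bigr).
\]
Our hash is $H=(\rho_0,h_1,\dots,h_{M+1})$. Let $\Lambda_j$ be $\lambda_s$ for the first rule $s$ of level $j$, and let $\Lambda_{r+1}=\lambda_{M+1}$. For $j\ge1$ we have $\log\Lambda_{j+1}\le\sum_{i\le j}M_i\log m_i\le2R_{j-1}^8$. Hence
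\begin{equation}\label{eq:Lambda}
\Lambda_1=1,\qquad 4\Lambda_{j+1}<W_j\quad(1\le j\le r),\qquad\Lambda_{r+1}\le n .
\end{equation}
We will repeatedly use the following fact about real numbers $F,F'$:
\begin{equation}\label{eq:digit}
\lfloor F\rfloor\equiv\lfloor F'\rfloor\pmod m\ \text{ and }\ |F-F'|\le m-1\quad\Longrightarrow\quad|F-F'|<1 .
\end{equation}

\begin{lemma}\label{lem:hash}
The hash $H$ takes at most $nK^{O(1)}$ values. If $\bx,\bx'$ are typical, $\bx\to\by$, $\bx'\to\by$, and $H(\bx)=H(\bx')$, then $\bx=\bx'$.
\end{lemma}
\begin{proof}
The product of the moduli of $h_1,\dots,h_{M+1}$ is at most $3R_1^4n\prod_j(1-5\eps_j)^{-M_j}$. Since $\sum_jM_j\eps_j<1/100$, this proves the first claim.

For the second, Lemma~\ref{lem:labels} lets us assume that both strings differ from $\by$ and that their events $(X,Y),(X',Y')$ agree at level $0$. Let $Z\le T_{r+1}$ be the largest size in $(X,Y)$. Let $j^*$ and $j^\dagger$ be the largest indices in $\{0,\dots,r\}$ with $Z>3T_{j^*}$ and $Z>T_{j^\dagger}$, respectively.

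\emph{Step 1: the events have the same sizes and colors.} Suppose that they agree at level $j-1$, where $1\le j\le j^*$, and take the rule $s$ of Lemma~\ref{lem:blind}. The two values of $\Phi^s/\lambda_s$ differ by at most $2W_{j-1}T_j^3\le\sqrt{m_j}/2$. The two arguments of the floor in $h_s$ thus differ by at most $(\sqrt{m_j}+m_j)/2\le m_j-1$. By \eqref{eq:digit}, they differ by less than $1$, which forces $\rho_j(\bx)=\rho_j(\bx')$. By Lemma~\ref{lem:labels}, the events agree at level $j$.

By induction they agree at level $j^*$. Since $Z\le3T_{j^*+1}$, all corresponding blocks have the same size and color, and corresponding $j^*$-heavy blocks have the same $j^*$-label. If $Y$ and $Y'$ begin at the same block of $\by$, Lemma~\ref{lem:color} gives $\bx=\bx'$. Suppose instead that $Y$ begins first. Let $I$ be the nonempty sequence of blocks of $\by$ from the start of $Y$ up to, but excluding, the start of $Y'$. We derive a contradiction.

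Consider $s=M+1$ or a rule $s$ of level $j>j^\dagger$. In the latter case the events contain no $j$-heavy block, so the rule represents their blocks by the vectors $v(b)$, and $\rho_j(\bx)=\rho_j(\by)=\rho_j(\bx')$. In both cases the two events make the same replacement of vectors. By \eqref{eq:replace} and Lemmas~\ref{lem:slope} and~\ref{lem:compare},
\[
E_s:=|\Phi^s(\bx)-\Phi^s(\bx')|=\sum_{b\in I}|\sigma^s(b)| .
\]

\emph{Step 2: the highest digit.} Since $Z<R_{j^*+2}$, we have $\Delta\beta_i=0$ for $i\ge j^*+2$. Lemma~\ref{lem:slope} gives $E_{M+1}\le R_{j^*+1}^3\sum_{b\in I}P_r(b)$. If $j^*=0$, this is at most $R_1^4n$ by \eqref{eq:weight}.

If $j^*\ge1$, then $Y$ contains a $j^*$-heavy block, which lies in the same segment as its counterpart in $Y'$. The total length of $I$ is therefore less than $n/S_{j^*}$. By the Cauchy--Schwarz inequality and \eqref{eq:weight},
\[
\sum_{b\in I}P_r(b)\le\Bigl(\frac{Kn}{S_{j^*}}\Bigr)^{1/2}(K^2n)^{1/2}\le\frac{K^2n}{R_{j^*+1}^3}.
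\]
Again $E_{M+1}\le R_1^4n$. Now \eqref{eq:digit} gives $E_{M+1}<\lambda_{M+1}$.

\emph{Step 3: the lower digits.} Let $s$ have level $j>j^\dagger$, and suppose $E_{s+1}<\lambda_{s+1}$. Lemma~\ref{lem:compare} gives
\[
E_s\le\frac{(1+\eps_j)^2}{1-\eps_j}E_{s+1}\le(1+4\eps_j)(1-5\eps_j)m_j\lambda_s\le(m_j-1)\lambda_s .
\]
The terms $\rho_j$ are equal, so \eqref{eq:digit} gives $E_s<\lambda_s$. Descend to the first rule of level $j^\dagger+1$, or stay at $M+1$ if $j^\dagger=r$. Another application of Lemma~\ref{lem:compare} yields
\begin{equation}\label{eq:final}
\sum_{b\in I}|\sigma_{j^\dagger+1}(b)|<2\Lambda_{j^\dagger+1}.
\end{equation}

If $j^\dagger=0$, the right side is $2$, while every term is at least $z(b)/4>2$. So let $j^\dagger\ge1$. Then $Y$ has a block of size above $T_{j^\dagger}/4$. Every size occurring in $Y$ also occurs in $I$: either $I$ contains $Y$, or $Y$ overlaps $Y'$ and its size sequence is periodic with period the number of blocks in $I$. Thus some $b\in I$ has $\alpha_{j^\dagger}(b)\ge1$, by \eqref{eq:alpha}. Lemma~\ref{lem:type} gives $\Delta\beta_{j^\dagger}\ne0$, so Lemma~\ref{lem:slope} gives $|\sigma_{j^\dagger+1}(b)|\ge W_{j^\dagger}/2$. This contradicts \eqref{eq:Lambda} and \eqref{eq:final}.
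\end{proof}

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $1\le k\le n$. The least redundancy of a code in $\Sigma^n$ that corrects one $k$-substring edit is at least $\log n+k\log q-\log(2k)$ and at most $\log n+O(k\log q)$. Moreover, messages of $n-1$ symbols can be encoded into $n+\log_qn+O(k)$ symbols and recovered after one $k$-substring edit, deterministically and in time $(nq^k)^{O(1)}$. All implied constants are absolute.
\end{theorem}
\begin{proof}
The lower bound is the usual packing argument (cf.~\cite{li,yege}). Classifying bursts of substitutions by their first altered symbol shows that every codeword has at least $(n-k+1)(q-1)q^{k-1}\ge nq^k/(2k)$ outputs of length $n$.

For the upper bound, let $\mathcal C$ be a largest set of typical strings with a common value of $H$. By Lemmas~\ref{lem:typical} and~\ref{lem:hash}, it corrects one edit and has redundancy $\log n+O(\log K)=\log n+O(k\log q)$.

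We turn to the algorithms. The numbers of labels, rules, and strings near a given block are $(nq^k)^{O(1)}$. The maps in Lemma~\ref{lem:group} can be chosen greedily by conditional expectations. Hence $H$ is computable in time $(nq^k)^{O(1)}$. Given $\by$ and $H(\bx)$, we recover a typical $\bx$ by testing all strings within one edit of $\by$.

Typicality depends only on the positions and lengths of blocks. We can therefore count the typical extensions of a prefix by dynamic programming. The state consists of the current position, the start of the current block, the partial match with $\bp$, and the sum in (T3). Enumerative coding~\cite{cover} and Lemma~\ref{lem:typical} then give an efficient and efficiently invertible injection of $\Sigma^{n-1}$ into the typical strings. For the resulting string $\bx$, transmit
\[
\bx\;0^{2k}\,1\,0^k\;\gamma(\bx)\;0^k\;H(\bx),\qquad\gamma(\bx)=\val(\bx)\bmod(q^k+1),
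\]
with $\gamma$ and $H$ written as $q$-ary strings of fixed length.

The received length determines $d=|\bu|-|\bv|$. Wherever the edit occurs, the first $n-d$ received symbols form a string $\by$ with $\bx\to\by$. It thus suffices to certify either that $\bx$ is intact or that the suffix $H(\bx)$ is intact.

If $d\ne0$, inspect received symbol number $n+2k+1$. An edit that begins inside $\bx$ shifts a zero into this place. So if the symbol is $1$, then $\bx$ is intact. If it is not $1$, the edit begins no later than this place, and $H(\bx)$ is intact.

If $d=0$, the edit meets at most one of $\bx$, $\gamma(\bx)$, and $H(\bx)$. If the received checksum matches the first $n$ symbols, then $\bx$ is intact. Otherwise $H(\bx)$ is intact.
\end{proof}

\begin{thebibliography}{99}
\bibitem{tang} Y. Tang et al., ``Correcting a substring edit error of bounded length,'' \emph{IEEE Trans. Commun.}, 2025.
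\bibitem{li} Y. Li, Y. Tang, H. Lou, R. Gabrys, and F. Farnoud, ``Asymptotically optimal codes correcting one substring edit,'' arXiv:2507.13808, 2025.
\bibitem{yege} Z. Ye and G. Ge, ``Substring edit correcting codes and optimal single burst-deletion correcting codes,'' arXiv:2610.05696, 2026.
\bibitem{lev} V. I. Levenshtein, ``Asymptotically optimum binary code with correction for losses of one or two adjacent bits,'' \emph{Problemy Kibernetiki}, vol.~19, 1967.
\bibitem{lenz} A. Lenz and N. Polyanskii, ``Optimal codes correcting a burst of deletions of variable length,'' in \emph{Proc. IEEE ISIT}, 2020.
\bibitem{bitar} R. Bitar, S. Kas Hanna, N. Polyanskii, and I. Vorobyev, ``Optimal codes correcting localized deletions,'' in \emph{Proc. IEEE ISIT}, 2021.
\bibitem{ggrw} R. Gabrys, V. Guruswami, J. Ribeiro, and K. Wu, ``Beyond single-deletion correcting codes: Substitutions and transpositions,'' \emph{IEEE Trans. Inf. Theory}, 2023.
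\bibitem{sun} Y. Sun, Z. Lu, Y. Zhang, and G. Ge, ``Asymptotically optimal codes for $(t,s)$-burst error,'' \emph{IEEE Trans. Inf. Theory}, 2025.
\bibitem{engad} E. En Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' arXiv:2609.19493, 2026.
\bibitem{sgb} J. Sima, R. Gabrys, and J. Bruck, ``Syndrome compression for optimal redundancy codes,'' in \emph{Proc. IEEE ISIT}, 2020.
\bibitem{fk} M. L. Fredman and J. Koml\'os, ``On the size of separating systems and families of perfect hash functions,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~5, 1984.
\bibitem{cover} T. M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.
\bibitem{stebe} P. F. Stebe, ``A residual property of certain groups,'' \emph{Proc. Amer. Math. Soc.}, vol.~26, pp.~37--42, 1970.
\end{thebibliography}
\end{document}
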